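\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{On arbitrary subgroups of automorphism groups of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ad}{ad}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathcal{F}}
\newcommand\A{\mathcal{A}}
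\newcommand\OAG{\Out A_\Gamma}
\newcommand\AAG{\Aut A_\Gamma}

\begin{document}
\maketitle

\begin{abstract}
We prove a dichotomy for all subgroups of the outer automorphism group of any right-angled Artin group.
Every subgroup is linear over $\Z$, or has a finite-index subgroup that maps to some $\Out F_n$ with image that is not virtually abelian.
We deduce a criterion on the defining graph for a bounded cohomology alternative.
Every finitely generated subgroup is virtually polycyclic or virtually has infinite-dimensional second bounded cohomology, if and only if no three vertices have the same star.
\end{abstract}

\section{Introduction and Background}
\subsection{Introduction}
The right-angled Artin group $A_\Gamma$ of a finite simplicial graph $\Gamma$ has a generator for each vertex and a commutation relation for each edge.
Day~\cite{day} proved that $\OAG$ is virtually nilpotent unless it contains a nonabelian free group, and showed how to read the answer from $\Gamma$.
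The Tits alternative for subgroups of $\OAG$ was proved for many graphs by Charney--Vogtmann~\cite{cv2} and for all graphs by Horbez~\cite{horbez}.
Fioravanti~\cite{fioravanti} extended it to virtually special groups.

Behind this work lies the question of how far $\OAG$ is a mixture of its two extreme cases, $\GL(n,\Z)$ and $\Out F_n$.
The Tits alternative cannot tell these extremes apart, although their subgroups are very different.
Handel--Mosher~\cite{hm} showed that a finitely generated subgroup of $\Out F_n$ is virtually abelian or has infinite-dimensional second bounded cohomology $H^2_b$.
For $n\geq3$, finite-index subgroups of $\GL(n,\Z)$ have finite-dimensional $H^2_b$~\cite{bm} and only finite images in the groups $\Out F_m$~\cite{bw}.
Guirardel--Sale~\cite{gs} determined which of these two kinds of behavior the whole group $\OAG$ has.
Here we show that the two extremes account for every subgroup.

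We need two definitions.
Write $\lk(x)$ for the set of neighbors of a vertex $x$, and let $\st(x)=\lk(x)\cup\{x\}$.
Write $x\geq y$ if $\lk(y)\subset\st(x)$.
This is a preorder, called \emph{domination}, and each of its equivalence classes spans a complete graph or an edgeless graph.
Let $\Out^0A_\Gamma$ be the finite-index subgroup of $\OAG$ generated by inversions, transvections and partial conjugations.
Its action on $H_1(A_\Gamma)$ is block triangular, with one diagonal block for each class.

\begin{definition}
Let $Y_1,\dotsc,Y_r$ be the classes that span complete graphs and have at least two vertices.
The \emph{linear part} is the homomorphism
\[\pi\colon\Out^0A_\Gamma\to\GL(|Y_1|,\Z)\times\dotsb\times\GL(|Y_r|,\Z)\]
given by the corresponding diagonal blocks.
\end{definition}

\begin{definition}
A group is \emph{wide} if some finite-index subgroup of it maps to some $\Out F_n$ with image that is not virtually abelian.
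\end{definition}

Our main result is the following.
It makes no assumption on the graph, and the subgroup need not be finitely generated.

\begin{theorem}\label{th:main}
Let $H$ be a subgroup of $\Out^0A_\Gamma$ and let $N=H\cap\ker\pi$.
Exactly one of the following holds:
\begin{enumerate}
\item\label{it:lin} $N$ is virtually polycyclic, and $H$ embeds in $\GL(d,\Z)$ for some $d$.
\item\label{it:wide} There are a finite-index subgroup $H_0\leq H$ and a homomorphism $\rho\colon H_0\to\Out F_n$, for some $n$, such that $\rho(N\cap H_0)$ contains a nonabelian free group.
\end{enumerate}
\end{theorem}

\begin{proof}
The two cases are clearly incompatible.
Suppose that~\eqref{it:wide} fails.
By Theorem~\ref{th:free}, $N$ is tame in $H$ in the sense of Definition~\ref{de:tame}.
Then $N$ is virtually polycyclic by Proposition~\ref{pr:poly}, and $H$ is linear over $\Z$ by Lemma~\ref{le:hirsch}.
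\end{proof}

\begin{corollary}\label{co:linear}
Every subgroup of $\OAG$ or of $\AAG$ is linear over $\Z$ or wide.
A finitely generated subgroup that is not linear over $\Z$ has a finite-index subgroup $H_0$ with $H^2_b(H_0;\R)$ infinite-dimensional.
\end{corollary}

We also learn exactly when the Handel--Mosher alternative survives in $\OAG$, up to finite index.

\begin{corollary}\label{co:criterion}
The following conditions on $\Gamma$ are equivalent:
\begin{enumerate}
\item No three vertices have the same star.
\item Every subgroup of $\OAG$ is virtually polycyclic or wide.
\item Every finitely generated subgroup of $\OAG$ is virtually polycyclic or has a finite-index subgroup with infinite-dimensional $H^2_b$.
\end{enumerate}
\end{corollary}

Finally, rigidity theorems for maps to the groups $\Out F_n$ now carry over to $\OAG$.
The next corollary applies to higher-rank lattices by Bridson--Wade~\cite{bw}; for those groups, compare Wade~\cite{wade}.

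\begin{corollary}\label{co:rigid}
Suppose no finite-index subgroup of a group $\Lambda$ maps to any $\Out F_n$ with infinite image.
Then every image of $\Lambda$ in $\OAG$ is linear over $\Z$.
It is finite if no three vertices of $\Gamma$ have the same star.
\end{corollary}

The closest structural result is the decomposition of $\OAG$ by Day--Wade~\cite{dw}.
Their series is subnormal, and its factors include automorphism groups of free products of general right-angled Artin groups.
So it does not supply maps to $\Out F_n$, or maps defined on finite-index subgroups of $H$.

We construct such maps in two ways.
In Section~\ref{ss:inner} we use a minimal separating set of vertices to produce an invariant free quotient of a finite-index subgroup.
In Section~\ref{ss:levels} we replace the factors of a free product by finite quotients, a device used for residual finiteness by Minasyan--Osin~\cite{mo}.
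The groups that the second construction cannot see turn out to be groups of twists, and in Section~\ref{ss:twists} we show that the first construction sees these.
Section~\ref{ss:end} finishes the proofs.
Section~\ref{se:example} shows that ``polycyclic'' cannot be improved to ``nilpotent''.

Theorem~\ref{th:main} implies the Tits alternative for $\OAG$, but it is not an independent proof, since we use a later classification theorem of Guirardel--Horbez.
It also does not decide which wide subgroups are linear.

\subsection{Background}
We write $\ad g$ for conjugation by $g$, and $C_G(M)$ for the centralizer of $M$ in $G$.
An \emph{inversion} inverts one vertex.
A \emph{transvection} sends a vertex $y$ to $yx$, where $x\geq y$ and $x\neq y$.
A \emph{partial conjugation} with multiplier $x$ conjugates one component of $\Gamma-\st(x)$ by $x$.
In each case the other vertices are fixed.
These automorphisms generate a subgroup $\Aut^0A_\Gamma$ that contains $\Inn A_\Gamma$ and has finite index in $\AAG$~\cite{laurence}.
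Call a set $U$ of vertices \emph{upward closed} if $x\geq y\in U$ implies $x\in U$.
Each generator of $\Aut^0A_\Gamma$ preserves the normal closure of such a set.

We use the following standard facts about a right-angled Artin group $A$; see~\cite{am,baudisch,dk}.
It is linear and residually torsion-free nilpotent.
Hence it has unique roots and is residually $p$ for every prime $p$.
Two elements that do not commute generate a nonabelian free group.
The center $Z(A)$ is a direct factor, and $\Inn A$ is again a right-angled Artin group.
A \emph{parabolic subgroup} is a conjugate of the subgroup $A_\Delta$ generated by a set $\Delta$ of vertices.
Parabolic subgroups are retracts, so they are separable.
They are closed under intersection, and chains of them have bounded length.
An element normalizing a parabolic subgroup $P$ induces an inner automorphism of $P$.

Let $\IA(A)$ be the kernel of the action of $\Out A$ on $H_1(A)$.
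Let $\IA_c(A)$ be the kernel of $\Out A\to\Out(A/\gamma_{c+1}A)$, where $\gamma_cA$ is the lower central series, so that $\IA_1(A)=\IA(A)$.

\begin{theorem}[Wade~\cite{wade}; see also Toinet~\cite{toinet}]\label{th:wade}
The groups $\IA_c(A)$ form a central series of $\IA(A)$ with trivial intersection and with finitely generated free abelian quotients.
\end{theorem}

In particular $\IA(A)$ has unique roots.

\begin{theorem}[Charney--Vogtmann~\cite{cv1}]\label{th:cv}
Let $\Gamma$ be connected.
For each maximal class $Y$, let $J_Y$ be the union of the stars of its vertices.
Then $\Out^0A_\Gamma$ preserves the conjugacy class of each $A_{J_Y}$, and the restriction map $\Out^0A_\Gamma\to\prod_Y\Out A_{J_Y}$ has finitely generated free abelian kernel.
\end{theorem}

\begin{theorem}[Bestvina--Feighn--Handel~\cite{bfh1,bfh2}, Handel--Mosher~\cite{hm}]\label{th:free}
A subgroup of $\Out F_n$ that is not virtually abelian contains a nonabelian free group.
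If it is also finitely generated, then its second bounded cohomology with real coefficients is infinite-dimensional.
\end{theorem}

Next consider a free product
\begin{equation}\label{eq:product}
G=G_1*\dotsb*G_k*F_m,\qquad k+m\geq2,
\end{equation}
where the $G_i$ are nontrivial right-angled Artin groups, possibly freely decomposable.
Let $\F$ be the set of conjugacy classes of the $G_i$.
Let $\Aut(G,\F)$ and $\Out(G,\F)$ be the groups preserving each of these classes.
We identify $G$ with $\Inn G$, and write $\widehat L$ for the preimage in $\Aut G$ of a subgroup $L\leq\Out G$.

An \emph{$\F$-tree} is a cocompact simplicial $G$-tree with trivial edge stabilizers, whose nontrivial vertex stabilizers are exactly the conjugates of the $G_i$.
A minimal $\F$-tree has at most $3m+2k$ orbits of edges, once vertices of valence two are suppressed.
We say $L$ \emph{fixes} an $\F$-tree if the action of $G$ on it extends to $\widehat L$.

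A \emph{proper free factor} of $(G,\F)$ is a vertex stabilizer in a free splitting of $G$ in which every $G_i$ is elliptic, other than $1$, $G$ and the conjugates of the $G_i$.
An element of $\Out(G,\F)$ is \emph{fully irreducible} if no positive power of it preserves the conjugacy class of a proper free factor.
The pair $(G,\F)$ is \emph{sporadic} if $(k,m)$ is $(2,0)$ or $(1,1)$.
In that case all of $\Out(G,\F)$ fixes the Bass--Serre tree of the evident one-edge splitting; see~\cite{levitt,horbez}.

\begin{theorem}[Guirardel--Horbez~\cite{gh}]\label{th:gh}
Suppose $(G,\F)$ is not sporadic.
A finitely generated subgroup of $\Out(G,\F)$ contains a fully irreducible element, or has a finite-index subgroup preserving the conjugacy class of a proper free factor.
\end{theorem}

\begin{theorem}[Train tracks~\cite{ct,fm,lyman}]\label{th:tt}
Suppose $(G,\F)$ is not sporadic and $\alpha$ represents a fully irreducible element.
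Then there are an $\F$-tree $T$ with invariant edge lengths, a number $\lambda>1$, and a map $f\colon T\to T$ with the following properties.
The map takes vertices to vertices, it satisfies $f(gp)=\alpha(g)f(p)$, and each $f^n$ maps each edge injectively onto a path $\lambda^n$ times as long.
\end{theorem}

(The value $\lambda=1$ does not occur: $f$ would then be an isometry, and a power of it would preserve a proper free factor.)

\section{Proof of the dichotomy}
The induction requires a relative notion.

\begin{definition}\label{de:tame}
A normal subgroup $N$ of a group $H$ is \emph{tame in $H$} if $\rho(N\cap H_0)$ is virtually abelian for every finite-index subgroup $H_0\leq H$, every $n$ and every homomorphism $\rho\colon H_0\to\Out F_n$.
\end{definition}

Tameness passes to smaller normal subgroups of $H$ and to the image of the pair $(H,N)$ under a homomorphism.
It also passes to the pair $(H_0,N\cap H_0)$ when $H_0$ has finite index.
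Since $\Aut F_n$ embeds in $\Out F_{n+1}$, we may allow $\Aut F_n$ as a target.

\subsection{Conditions from inner automorphisms}\label{ss:inner}

The check of invariance in the next lemma is an instance of the criterion in Day--Wade~\cite{dw}.

\begin{lemma}\label{le:separator}
Suppose $\Gamma$ is not complete.
Then $A_\Gamma$ acts cocompactly and without inversions on a tree so that all vertex and edge stabilizers are proper parabolic subgroups, and $\Aut^0A_\Gamma$ permutes the vertex stabilizers.
\end{lemma}

\begin{proof}
Choose a set $S$ of vertices, possibly empty, that is minimal subject to $\Gamma-S$ being disconnected.
By minimality, each vertex of $S$ has a neighbor in each component of $\Gamma-S$.
We write $A_\Gamma$ as a graph of groups with all edge groups $A_S$.
There is a central vertex with group $A_S$.
Each component $C$ with at least two vertices gives an edge to a vertex with group $A_{C\cup S}$.
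Each one-vertex component $\{w\}$ has $\lk(w)=S$ and gives a loop with stable letter $w$.
We claim that the Bass--Serre tree works.

Let $\Delta$ be $S$ or one of these sets $C\cup S$.
We must show that each generator sends $A_\Delta$ to a conjugate.
This is clear for inversions.
For transvections, we check that $\Delta$ is upward closed.
Suppose $x\geq y$.
If $y\in S$, then $\st(x)$ meets two components of $\Gamma-S$, so $x\in S$.
If $y\in C$, then $\st(x)$ contains a neighbor of $y$ in $C$, so $x\in C\cup S$.

A partial conjugation with multiplier in $\Delta$ preserves $A_\Delta$.
Suppose the multiplier $x$ is not in $\Delta$.
Then $\Delta\subset C'\cup S$ for some component $C'$ not containing $x$.
The set $(C'\cup S)-\st(x)$ is connected, because $C'$ misses $\st(x)$ and every vertex of $S$ has a neighbor in $C'$.
So on $A_\Delta$ the partial conjugation is the identity or is conjugation by $x$.
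\end{proof}

\begin{proposition}\label{pr:inner}
Let $A=A_\Gamma$, let $E\leq\Aut A$, and let $M\leq A$ be a nonabelian $E$-invariant subgroup with $\ad M\leq E$.
Then there are a finite-index subgroup $E_0\leq E$ and a homomorphism $\rho\colon E_0\to\Aut F_n$ such that $\rho(E_0\cap\ad M)$ contains a nonabelian free group and $\rho(E_0\cap\ad C_A(M))$ is trivial.
\end{proposition}

\begin{proof}
We induct on the number of vertices, and we may assume $E\leq\Aut^0A$.
Since $M$ is nonabelian, $\Gamma$ is not complete.
Let $T$ be the tree from Lemma~\ref{le:separator}.
The second derived subgroup $M''$ is nonabelian, because $M$ contains a nonabelian free group.

Suppose first that every element of $M''$ is elliptic.
By Serre's lemma~\cite{serre}, each finitely generated subgroup of $M''$ fixes a vertex.
Chains of parabolic subgroups are bounded, so $M''$ and one of its finitely generated subgroups lie in the same parabolic subgroups.
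Hence $M''$ fixes a vertex.
Let $P$ be the intersection of all vertex stabilizers containing $M''$.
It is a proper parabolic subgroup and it is $E$-invariant.
If $z\in C_A(M)$ and $\ad z\in E$, then $z$ normalizes $P$, so it acts on $P$ as an element of $\ad C_P(M'')$.
We finish by applying the inductive hypothesis to $M''\leq P$ and the image of $E$ in $\Aut P$.

Now suppose $M''$ contains a hyperbolic element.
Then $M$ fixes no vertex and no end of $T$, and it preserves no line.
So $M$ contains two hyperbolic elements with disjoint axes.
They generate a free group $\Sigma$ of rank two that acts freely and cocompactly on a subtree $T_\Sigma$.

Up to $\Sigma$, there are finitely many pairs $e,e'$ of distinct oriented edges of $T_\Sigma$ with a common origin.
Edge stabilizers are separable, so there is a characteristic finite-index subgroup $B\leq A$ with $e'\notin Be$ for all these pairs.
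Let $R$ be the subgroup generated by the elliptic elements of $B$.
Then $F=B/R$ is the fundamental group of the finite graph $T/B$.
Both $B$ and $R$ are $E$-invariant, so we get $\rho\colon E\to\Aut F$.

By the choice of $B$, the map $T_\Sigma/(\Sigma\cap B)\to T/B$ is an immersion of graphs.
Therefore $\Sigma\cap B$ embeds in $F$.
In particular $F$ is nonabelian, and $\rho$ is injective on $\ad(\Sigma\cap B)$.
An element of $C_A(M)$ preserves two disjoint axes, so it is elliptic.
Thus $C_A(M)\cap B\leq R$, and $\rho(E\cap\ad C_A(M))$ is finite.
Take $E_0$ to be the preimage of a torsion-free finite-index subgroup of $\Aut F$.
\end{proof}

\subsection{Conditions for fixing a tree}\label{ss:levels}
Let $G$ be as in~\eqref{eq:product}.
For $q\geq3$, let $G_i(q)$ be the intersection of the subgroups of index at most $q$ in $G_i$.
Let $R_q$ be the normal closure of all the $G_i(q)$ in $G$, and set
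\[V_q=G/R_q=(G_1/G_1(q))*\dotsb*(G_k/G_k(q))*F_m.\]
The subgroups $R_q$ decrease with $q$ and are invariant under $\Aut(G,\F)$.
A nontrivial element of a conjugate of $G_i$ lies outside $R_q$ for all large $q$.
If $T$ is an $\F$-tree, then $T/R_q$ is a tree, since $R_q$ is generated by elliptic elements.
The group $V_q$ acts on it cocompactly with trivial edge stabilizers.

\begin{definition}
A subgroup of $\Out(G,\F)$ is \emph{small} if its image in $\Out V_q$ is finite for every $q$.
\end{definition}

\begin{lemma}\label{le:rank}
Let $K$ be tame in $H\leq\Out(G,\F)$.
Then $K$ has a small subgroup $K_1$, normal in $H$, such that $K/K_1$ is virtually abelian of finite rank.
\end{lemma}

\begin{proof}
The group $V_q$ has a characteristic nonabelian free subgroup $F$ of finite index, and $F$ has trivial centralizer.
Hence $(\Aut V_q)/F$ embeds in $\Out F$.
A torsion-free finite-index subgroup of $(\Aut V_q)/F$ meets the finite group $V_q/F$ trivially.
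So a torsion-free finite-index subgroup of $\Out V_q$ embeds in $\Out F$.
By tameness, the image $K^q$ of $K$ in $\Out V_q$ is virtually abelian.

The group $\Out V_q$ acts with finite stabilizers on the spine of its outer space, which is contractible~\cite{gl} and has dimension at most $3m+2k$.
So the rank of $K^q$ is bounded independently of $q$.
Choose $q_0$ where the rank is largest, and let $K_1$ be the kernel of $K\to K^{q_0}$.
For $q\leq q_0$, the image of $K_1$ in $K^q$ is trivial.
For $q\geq q_0$, it is the kernel of the surjection $K^q\to K^{q_0}$.
This kernel has rank zero and is virtually torsion-free, so it is finite.
\end{proof}

A \emph{turn} in a tree is a pair of distinct oriented edges with a common origin.

\begin{lemma}\label{le:irreducible}
If $(G,\F)$ is not sporadic, then no small subgroup contains a fully irreducible element.
\end{lemma}

\begin{proof}
Take $\alpha$, $T$, $f$ and $\lambda$ as in Theorem~\ref{th:tt}.
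For an oriented edge $d$, let $Df(d)$ be the first edge of $f(d)$.
The turns crossed by the images $f(e)$ of edges fall into finitely many $G$-orbits.
Every turn crossed by a path $f^n(e)$ is $Df^j(\tau)$ for such a turn $\tau$ and some $j\geq0$.

Fix a representative $\tau$ of one of these orbits.
As long as the two edges of $Df^j(\tau)$ lie in different $G$-orbits, they stay distinct in every $T/R_q$.
Suppose $j$ is the first index at which they lie in one orbit, say $Df^j(\tau)=(d,gd)$.
Then $g\neq1$ fixes a vertex, and for all $i\geq0$ we have
\[Df^{j+i}(\tau)=\bigl(Df^i(d),\ \alpha^i(g)Df^i(d)\bigr).\]
If $q$ is large, then $g\notin R_q$, and therefore $\alpha^i(g)\notin R_q$ for every $i$.
So there is a single $q$ for which every path $f^n(e)$ immerses, and hence embeds, in the tree $T/R_q$.

Let $\bar f$ be the induced map of $T/R_q$.
Suppose $\alpha^r$ acts on $V_q$ as $\ad v$, for some $r\geq1$.
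Then $h=v^{-1}\bar f^r$ commutes with $V_q$, so it moves all points by at most some $D$.
The map $h^n$ differs from $\bar f^{rn}$ by an isometry.
Applying it to the endpoints of an edge of length $\ell$ gives $\lambda^{rn}\ell\leq\ell+2nD$ for all $n$, which is false.
Thus $\alpha$ has infinite order in $\Out V_q$.
\end{proof}

\begin{lemma}\label{le:elliptic}
Suppose $L\leq\Out(G,\F)$ fixes an $\F$-tree $T$.
If $\alpha\in\widehat L$ has finite order in $\Aut V_q$ for every $q$, then $\alpha$ is not hyperbolic on $T$.
\end{lemma}

\begin{proof}
Suppose $\alpha$ has an axis.
The axis crosses finitely many $\langle\alpha\rangle$-orbits of turns, so it embeds in $T/R_q$ for large $q$.
Then $\alpha$ is hyperbolic on $T/R_q$, and a power of it commutes with $V_q$.
So $V_q$ acts on the axis by translations.
Since edge stabilizers are trivial, $V_q$ is cyclic, a contradiction.
\end{proof}

\begin{proposition}\label{pr:tree}
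A finitely generated small subgroup $L\leq\Out(G,\F)$ has a finite-index subgroup that fixes an $\F$-tree.
\end{proposition}

\begin{proof}
We induct on $k+m$, and replace $L$ by a finite-index subgroup whenever convenient.
If $k=0$, then $V_q=G$ and $L$ is finite.
So assume $k\geq1$.

Consider decompositions $G=B_1*\dotsb*B_{k'}*F_{m'}$ with $k'+m'\geq2$ and all $B_j\neq1$.
We require that each $G_i$ is conjugate into some $B_j$, and that $L$ virtually preserves the conjugacy class of each $B_j$.
Choose one with $2m'+k'$ minimal, and call its set of classes $\F'$.
By Kurosh's theorem, each $B_j$ is a free product of a free group and conjugates of some of the $G_i$.
In particular it is a right-angled Artin group.

Each quotient $V_q$ formed from $\F'$ is a quotient of some $V_{q'}$ formed from $\F$, so $L$ is also small with respect to $\F'$.
If $(G,\F')$ were not sporadic, then Lemma~\ref{le:irreducible} and Theorem~\ref{th:gh} would give a virtually invariant proper free factor of $(G,\F')$.
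Together with the $B_j$ that are not conjugate into it, this factor would give a decomposition with smaller $2m'+k'$.
Hence $G=B_1*B_2$ or $G=B_1*\Z$.

So $\widehat L$ acts on the Bass--Serre tree $U$ of this one-edge splitting, and we may assume it acts without inversions.
Let $e$ be an edge of $U$, and let $B,B'$ be the stabilizers in $G$ of its endpoints.
The stabilizer $L_e\leq\widehat L$ maps isomorphically onto $L$.
We claim that $L_e$ has finite image in $\Aut V_q$.
Indeed, $V_q$ inherits the splitting.
If an element of $L_e$ acts on $V_q$ as $\ad v$, then $v$ normalizes the images of both $B$ and $B'$, so $v=1$.
Thus the image of $L_e$ in $\Aut V_q$ embeds in the finite image of $L$ in $\Out V_q$.

Now let $u$ be a vertex of $U$, with stabilizer $B$ in $G$ and $\widehat L_u$ in $\widehat L$.
Give $B$ the decomposition $\F_B$ induced by $\F$.
We construct an action of $\widehat L_u$ on a tree $T_u$ in which each incident edge group $L_e$ fixes a vertex.
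There are three cases.
\begin{itemize}
\item If $B$ is conjugate to some $G_i$, let $T_u$ be a point.
\item Suppose $B\cong\Z$ and $B$ contains no conjugate of a $G_i$.
Since $k\geq1$, the splitting is $B_1*B_2$, so the incident edges form one $B$-orbit.
We may assume $\widehat L_u=B\times L_e$, and we let this group act on a line through its first factor.
\item Otherwise $(B,\F_B)$ has the form~\eqref{eq:product}, with smaller $k+m$.
Its $q$th quotient is the image of $B$ in $V_q$.
By the claim, the image of $\widehat L_u$ in $\Out(B,\F_B)$ is small.
By induction we may assume that this image fixes an $\F_B$-tree $T_u$, which we subdivide to remove inversions.
By the claim and Lemma~\ref{le:elliptic}, no element of an incident $L_e$ is hyperbolic.
As $L_e$ is finitely generated, it fixes a vertex.
\end{itemize}
Do this for one vertex in each orbit.
Then equivariantly replace $u$ by $T_u$, attaching each incident edge $e$ at a vertex fixed by $L_e$.
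The result is an $\F$-tree on which $\widehat L$ acts.
\end{proof}

\subsection{Conditions from twists}\label{ss:twists}
We continue with $G$ as in~\eqref{eq:product}.
The lifts used below are the usual description of twists of a graph of groups~\cite{levitt}.
The difficulty is that our group of twists may be infinitely generated, and that its normalizer need not fix any tree.
So we describe the twists without reference to a tree.

A \emph{pair} is an ordered pair $(P,Q)$ of distinct conjugates of the factors $G_i$.
The group $G$ acts freely on pairs, and $\Out(G,\F)$ acts on the set of their $G$-orbits.

\begin{lemma}\label{le:periodic}
Let $\phi\in\Out(G,\F)\cap\IA(G)$.
If a positive power of $\phi$ fixes the orbit of a pair, then so does $\phi$.
\end{lemma}

\begin{proof}
It is enough to treat the case of $\phi^\ell$ with $\ell$ prime.
Fix a prime $p\neq\ell$.
The orbit of $(G_i,gG_jg^{-1})$ corresponds to the double coset $G_igG_j$.

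This double coset is closed in the pro-$p$ topology.
To see this, let $g'$ lie outside it.
Each double coset has a unique element whose normal form neither starts in $G_i$ nor ends in $G_j$.
Map the factors $G_s$ to finite $p$-groups so that the syllables of $g$ and $g'$ stay nontrivial, and distinct syllables stay distinct.
In the resulting free product, the image of $G_igG_j$ is a finite set that misses the image of $g'$.
This free product is residually $p$, which proves closedness.

Choose a representative $\alpha$ of $\phi$ with $\alpha(G_i)=G_i$, and write $\alpha(G_j)=cG_jc^{-1}$.
The action of $\phi$ on double cosets is induced by the bijection $\beta(x)=\alpha(x)c$ of $G$.
Consider any quotient of $G$ by a characteristic subgroup of $p$-power index.
There $\alpha$ has $p$-power order, since it is trivial on the abelianization.
Hence $\beta$ has $p$-power order there too.
As $\beta^\ell$ preserves the image of $G_igG_j$, so does $\beta$.
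By closedness, $\beta(g)\in G_igG_j$.
\end{proof}

Let $\Out(G,\F^t)$ be the kernel of the restriction map $\Out(G,\F)\to\prod_i\Out G_i$.
Fix a subgroup $K$ of $\Out(G,\F^t)$.
We consider homomorphisms $a\colon K\to\Inn P$, where $P$ is a conjugate of some $G_i$ and is recorded as part of $a$.
An element $h\in\Aut(G,\F)$ normalizing $\widehat K$ acts on them by
\begin{equation}\label{eq:action}
(h\cdot a)(\phi)=h\circ a(h^{-1}\phi h)\circ h^{-1}\in\Inn h(P).
\end{equation}

\begin{lemma}\label{le:twists}
Let $k\geq1$, and let $K\leq\Out(G,\F^t)\cap\IA(G)$ be small.
There is a set $\A$ of such homomorphisms with the following properties:
\begin{enumerate}
\item $\A$ is invariant under the action~\eqref{eq:action}.
\item $\A$ has finitely many $G$-orbits.
\item The group $\bigcap_{a\in\A}\ker a$ is abelian of finite rank.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\leq K$ be finitely generated, and suppose $L$ fixes the orbit of a pair $(P,Q)$.
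Each element of $L$ has a unique representative preserving both $P$ and $Q$.
Restricting it to $P$ gives a homomorphism $L\to\Inn P$.
Let $\A(L)$ be the set of homomorphisms obtained in this way.

\emph{Step 1: we compute $\A(L)$ from a tree.}
By Proposition~\ref{pr:tree}, a finite-index subgroup $L_0\leq L$ fixes an $\F$-tree $T$.
We may assume that $T$ is minimal and that $L_0$ preserves every $G$-orbit of oriented edges.
What follows applies to any such $L_0$ and $T$.
The stabilizer in $\widehat L_0$ of an edge $e$ maps isomorphically onto $L_0$, so it defines a lift $s_e\colon L_0\to\Aut G$.
If $e$ and $e'$ share a vertex $v$, then
\begin{equation}\label{eq:difference}
s_{e'}(\phi)s_e(\phi)^{-1}\in G_v\quad\text{for all $\phi\in L_0$,}
\end{equation}
where $G_v$ is the stabilizer of $v$ in $G$.

Let $v_P$ be the vertex fixed by $P$.
We claim that the restrictions to $L_0$ of the members of $\A(L)$ are exactly the maps $\phi\mapsto s_e(\phi)|_P$, where $e$ starts at $v_P$.
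In one direction, an element of $\widehat L_0$ preserving $P$ and $Q$ fixes the segment $[v_P,v_Q]$, and so fixes its first edge.
Conversely, let $e$ start at $v_P$.
By minimality there is a segment $[v_P,v_Q]$ that starts with $e$ and whose interior vertices have trivial stabilizers in $G$.
By~\eqref{eq:difference}, $s_e(L_0)$ fixes this segment.
So $L_0$ fixes the orbit of $(P,Q)$, and by Lemma~\ref{le:periodic} so does $L$.
This proves the claim.

Since $\Inn P$ has unique roots, a member of $\A(L)$ is determined by its restriction to $L_0$.
This has two consequences.
First, $\A(L)$ has at most $b=2(3m+2k)$ orbits under $G$.
Second, if $L\leq L'\leq K$ are finitely generated, then the $G$-equivariant restriction map $\A(L')\to\A(L)$ is onto.
For the second, choose $L_0'$ and $T$ for $L'$, and apply the claim to both $L_0'$ and $L\cap L_0'$.

\emph{Step 2: we pass to $K$.}
Choose $L$ so that $\A(L)$ has as many orbits as possible.
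For any larger $L'$, the restriction map is then a bijection on orbits.
The stabilizer in $G$ of $a\colon L\to\Inn P$ is the preimage in $P$ of the centralizer of $a(L)$.
Centralizers in the linear group $\Inn P$ satisfy the descending chain condition.
So after enlarging $L$ finitely many times, we may assume that further enlargement changes no stabilizer.
Then $\A(L')\to\A(L)$ is a bijection for every finitely generated $L'$ between $L$ and $K$.

Let $\A$ be the set of homomorphisms from $K$ whose restriction to each finitely generated $L'\leq K$ lies in $\A(L')$.
By the previous paragraph, $\A\to\A(L)$ is a bijection and each map $\A\to\A(L')$ is onto.
This gives the second property.
The definition of $\A$ involves no choices, which gives the first.

\emph{Step 3: the common kernel.}
Let $L$ now be a finitely generated subgroup of $\bigcap\ker a$, with $L_0$ and $T$ as in Step~1.
Every member of $\A(L)$ is trivial, so $s_e(\phi)$ is the identity on $P$ whenever $e$ starts at $v_P$.
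For edges $e,e'$ starting at $v_P$, it follows that~\eqref{eq:difference} defines a homomorphism $z_{e,e'}\colon L_0\to Z(P)$.
It also follows that $s_{ge}=s_e$ for $g\in P$.
So $z_{e,e'}$ depends only on the $P$-orbits of $e$ and $e'$, and up to conjugation in $G$ there are at most $b^2$ of these homomorphisms.

If all of them vanish on $\phi$, then $s_e(\phi)$ does not depend on $e$.
It then fixes $T$ pointwise, so it is the identity.
Thus $L_0$ is abelian, of rank bounded independently of $L$.
Since $\IA(G)$ has unique roots, elements with commuting nonzero powers commute.
Hence $\bigcap\ker a$ is abelian of finite rank.
\end{proof}

Say that a group has \emph{finite Hirsch length} if it has a finite subnormal series whose factors are finite, or abelian of finite torsion-free rank.
This class is closed under subgroups, quotients and extensions.
The sum of the ranks is additive in extensions.

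\begin{proposition}\label{pr:product}
Let $K$ be tame in $H\leq\Out(G,\F)$, and suppose $K\leq\Out(G,\F^t)\cap\IA(G)$.
Then $K$ has finite Hirsch length.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:rank}, we may assume $K$ is small.
If $k=0$, then $K$ is finite.
Otherwise take $\A$ from Lemma~\ref{le:twists}.
Homomorphisms in one $G$-orbit have the same kernel, and abelian subgroups of right-angled Artin groups have finite rank.
So it is enough to show that each $a\colon K\to\Inn P$ in $\A$ has abelian image.

Suppose $a(K)$ is nonabelian, and let $M$ be its preimage in $P$.
Let $\widehat H_a$ be the stabilizer of $a$ in $\widehat H$, and let $r\colon\widehat H_a\to\Aut P$ be restriction.
Then $E=r(\widehat H_a)$ preserves $M$.
We need three observations.
\begin{itemize}
\item The image of $\widehat H_a$ in $H$ is the stabilizer of the orbit $Ga$, so it has finite index.
\item The kernel of $\widehat H_a\to H$ consists of the $g\in P$ with $[g,M]\subset Z(P)$.
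Since $Z(P)$ is a direct factor of $P$, this kernel is $C_P(M)$.
\item Each $\phi\in K$ has a representative $\alpha$ that preserves $P$ and restricts to $a(\phi)$.
For $\psi\in K$ we have $(\alpha\cdot a)(\psi)=a(\phi)a(\phi^{-1}\psi\phi)a(\phi)^{-1}=a(\psi)$.
So $\alpha\in\widehat H_a$, and $\ad M=a(K)\leq E$.
\end{itemize}
Take $E_0$ and $\rho$ from Proposition~\ref{pr:inner}.
By the first two observations, $\rho\circ r$ descends from $r^{-1}(E_0)$ to a finite-index subgroup $H_0\leq H$.
By the third, the image of $K\cap H_0$ contains $\rho(E_0\cap\ad M)$, and so contains a nonabelian free group.
This contradicts tameness.
\end{proof}

\begin{remark}
Lemma~\ref{le:rank} alone would not suffice.
If $G=G_1*G_2$, then $\Out(G,\F)\cong\Aut G_1\times\Aut G_2$.
This whole group is small, because every $\Out V_q$ is finite.
\end{remark}

\subsection{Conditions for linearity}\label{ss:end}

\begin{proposition}\label{pr:torelli}
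If $N$ is tame in $H\leq\OAG$ and $N\leq\IA(A_\Gamma)$, then $N$ has finite Hirsch length.
\end{proposition}

\begin{proof}
We induct on the number of vertices, and we may assume $H\leq\Out^0A_\Gamma$.
In each of three cases we give finitely many homomorphisms $\Out^0A_\Gamma\to\Out A_\Delta$, with $\Delta$ a proper subgraph.
Each sends $N$ into $\IA(A_\Delta)$.
The images of $N$ are tame in the images of $H$, so they have finite Hirsch length by induction.
It remains to consider the common kernel $K$ of these homomorphisms in $N$.

Suppose $\Gamma$ is disconnected.
Write $A_\Gamma$ in the form~\eqref{eq:product}, where the isolated vertices generate $F_m$ and the other components generate the $G_i$.
By the proof of Lemma~\ref{le:separator} with $S$ empty, $\Out^0A_\Gamma\leq\Out(G,\F)$.
We use the restrictions to the $G_i$.
Then $K$ has finite Hirsch length by Proposition~\ref{pr:product}.

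Suppose $\Gamma$ is a join or a single vertex.
Then $A_\Gamma=\Z^r\times A_{\Gamma_1}\times\dotsb\times A_{\Gamma_s}$, where each $\Gamma_j$ has at least two vertices and is not a join.
If $x\in\Gamma_j$ dominated a vertex outside $\Gamma_j$, then $\Gamma_j\subset\st(x)$, which is impossible.
So the complement of $\Gamma_j$ is upward closed, and we use the induced actions on the quotients $A_{\Gamma_j}$.
An element of $K$ has a representative $\alpha$ that is trivial on each of these quotients.
Then $\alpha(g)g^{-1}$ lies in both $\Z^r$ and the commutator subgroup, for every $g$.
Hence $K$ is trivial.

In the remaining case, we use the restrictions from Theorem~\ref{th:cv}.
Each $J_Y$ is a join, so it is a proper subgraph.
The group $K$ is finitely generated abelian by that theorem.
\end{proof}

\begin{lemma}\label{le:hirsch}
Let $H\leq\OAG$, and suppose $H\cap\IA(A_\Gamma)$ has finite Hirsch length.
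Then this intersection is finitely generated and nilpotent, and $H$ embeds in some $\GL(d,\Z)$.
\end{lemma}

\begin{proof}
Let $H_c=H\cap\IA_c(A_\Gamma)$.
By Theorem~\ref{th:wade}, the quotients $H_c/H_{c+1}$ are finitely generated free abelian.
The sum of their ranks is finite, so the series $H_c$ stabilizes.
Its intersection is trivial, so $H_c=1$ for some $c$.
Therefore $H_1$ is finitely generated and nilpotent, and $H$ embeds in $\Out(A_\Gamma/\gamma_{c+1}A_\Gamma)$.
The outer automorphism group of a polycyclic group is linear over $\Z$, by Wehrfritz~\cite{wehrfritz}.
\end{proof}

The next lemma is well known (compare~\cite{gs}), and we include the short proof.

\begin{lemma}\label{le:block}
Let $Y$ be a class that does not span a complete graph.
Then the diagonal block $\Out^0A_\Gamma\to\GL(|Y|,\Z)$ factors through $\Out F_{|Y|}$.
\end{lemma}

\begin{proof}
The vertices of $Y$ are pairwise nonadjacent and have a common link.
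Let $D$ be the set of vertices that they dominate.
Its complement is upward closed, so $\Aut^0A_\Gamma$ acts on the quotient $A_D$.
A vertex $w\in D-Y$ is adjacent to no $y\in Y$, since otherwise $y\in\lk(w)\subset\st(y')$ for another $y'\in Y$.
So the free group $A_Y$ is a free factor of $A_D$.

Inversions and transvections preserve this factor.
So do partial conjugations whose multiplier is not in $D-Y$.
If $w\in D-Y$, then $w$ does not dominate $y\in Y$, so some vertex of $\lk(y)$ lies outside $\st(w)$.
Then $Y$ lies in one component of $\Gamma-\st(w)$, and a partial conjugation by $w$ sends $A_Y$ to a conjugate.
Restriction to $A_Y$ gives the required homomorphism.
\end{proof}

\begin{proposition}\label{pr:poly}
If $N$ is tame in $H\leq\Out^0A_\Gamma$ and $N\leq\ker\pi$, then $N$ is virtually polycyclic.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:torelli} and Lemma~\ref{le:hirsch}, the group $N\cap\IA(A_\Gamma)$ is finitely generated and nilpotent.
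The quotient of $N$ by this group is a block triangular group of integer matrices.
Its blocks of size one lie in $\{\pm1\}$.
Its larger blocks are trivial if the class spans a complete graph.
Otherwise they are virtually abelian, by Lemma~\ref{le:block} and tameness.
So the quotient is a virtually solvable group of integer matrices, and it is virtually polycyclic by Mal'cev's theorem.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{proof}[Proof of Corollary~\ref{co:linear}]
The group $\AAG$ embeds in $\Out(A_\Gamma*\Z)$, so we need only consider outer automorphisms.
Linearity over $\Z$ and wideness both pass to finite-index overgroups, so the first statement follows from Theorem~\ref{th:main}.
A surjection of groups induces an injection on $H^2_b$~\cite{bouarich}.
By Theorem~\ref{th:free}, a finitely generated wide group therefore has a finite-index subgroup with infinite-dimensional $H^2_b$.
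\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:criterion}]
Two adjacent vertices are equivalent exactly when their stars are equal.
So under the first condition, $\pi$ takes values in a product of copies of $\GL(2,\Z)\cong\Out F_2$.
Suppose $H\leq\Out^0A_\Gamma$ is not wide.
Then $\pi(H)$ is a virtually abelian group of integer matrices, and $H\cap\ker\pi$ is virtually polycyclic by Theorem~\ref{th:main}.
So $H$ is virtually polycyclic, which gives the second condition.
The second implies the third as in the previous proof.

If three vertices have the same star, then the transvections among them generate a copy of $\SL(3,\Z)$.
This group violates the third condition by Burger--Monod~\cite{bm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:rigid}]
An image of $\Lambda$ is not wide, so it is linear over $\Z$ by Corollary~\ref{co:linear}.
If no three vertices have the same star, then it is virtually polycyclic by Corollary~\ref{co:criterion}.
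An infinite virtually polycyclic group virtually maps onto $\Z\leq\Out F_2$, so the image is finite.
\end{proof}

\section{A non-nilpotent subgroup with trivial linear part}\label{se:example}
For $\Out F_n$ the groups that are not wide are virtually abelian, and Day's dichotomy involves virtually nilpotent groups.
One might therefore hope that $N$ is virtually nilpotent in the first case of Theorem~\ref{th:main}.
The following variant of the example in~\cite[Section~3]{day} shows that it need not be.

\begin{proposition}
Let $\Gamma$ be a path on three vertices.
Then $\pi$ is trivial, and $\Out^0A_\Gamma$ contains a polycyclic subgroup that is not virtually nilpotent.
\end{proposition}

\begin{proof}
Let $a,b$ be the ends of the path and let $c$ be its middle vertex, so that $A_\Gamma=\langle a,b\rangle\times\langle c\rangle$.
The classes are $\{a,b\}$, which spans no edge, and $\{c\}$.
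So $\pi$ is trivial.

The transvections $a\mapsto ac$ and $b\mapsto bc$ generate a copy of $\Z^2$.
It is normalized by the automorphism $\gamma$ that sends $a\mapsto aba$ and $b\mapsto ba$ and fixes $c$.
This $\gamma$ is a product of two transvections, and it acts on $\Z^2$ by a matrix of determinant $1$ and trace $3$.
The resulting group $\Z^2\rtimes\langle\gamma\rangle$ acts faithfully on $H_1(A_\Gamma)$, so it embeds in $\Out^0A_\Gamma$.
It is polycyclic.
No eigenvalue of the matrix is a root of unity, so it is not virtually nilpotent.
\end{proof}

\end{document}
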